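\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Fpm}{\mathrm{(F}_m'\mathrm{)}}
\newcommand{\Fb}[1]{\mathrm{(F}_{#1}^{\mathrm b}\mathrm{)}}
\newcommand{\he}{H_{\mathrm{\acute{e}t}}}
\newcommand{\ur}{{\mathrm{ur}}}
\newcommand{\tf}{{\mathrm{tf}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Unramified cohomology of surfaces]{Finiteness of the unramified cohomology of surfaces under a uniform version of condition $\Fpm$}
\author{Claude}
\date{Autonomous unpublished manuscript}

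\begin{abstract}
Let $K$ be a field and $m$ an integer prime to its characteristic. I.~Rapinchuk proved that curves over $K$ have finite unramified cohomology with coefficients in $\mu_m^{\otimes j}$ if $L^\times/L^{\times m}$ is finite for all finite separable extensions $L/K$. We show that if the orders of these quotients are bounded, then the same is true for all surfaces, in all degrees and for all twists. The statement is false for threefolds. It is deduced from a finiteness theorem for zero-cycles that holds in every dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

In \cite{R1}, I.~Rapinchuk considered the following weakening of Serre's condition (F), for a field $K$ and an integer $m\geq 1$ prime to $\mathrm{char}\,K$:

\vskip2mm
$\Fpm$ \ \ \ {\it The group $L^\times/L^{\times m}$ is finite for all finite separable extensions $L/K$.}
\vskip2mm

\noindent He showed that it forces the Galois cohomology of finite modules killed by $m$ to be finite, and applied this to unramified cohomology. For a smooth geometrically integral $K$-variety $X$, let $H^i_\ur(K(X),\mu_m^{\otimes j})$ be the group of classes in $H^i(K(X),\mu_m^{\otimes j})$ with trivial residue at every point of $X$ of codimension one. By \cite[Theorem 1.3]{R1}, under $\Fpm$ all these groups are finite if $X$ is a curve. In higher dimension that theorem gives only a criterion: $H^3_\ur(K(X),\mu_m^{\otimes 2})$ is finite exactly when $CH^2(X)/m$ is.

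For threefolds the latter group can be infinite, already over $\C$ (Schoen \cite{Schoen}; Totaro \cite{Totaro} for every $m>1$). This leaves the case of surfaces, which has been studied over particular fields. We refer to \cite{CTP} for real closed fields and to \cite{CTSS} for finite fields. Over local fields, with $m$ prime to the residue characteristic, the finiteness of $CH^2(X)/m$ is due to Saito and Sato \cite{SS}; see also \cite{KEW} and \cite{BK}. Recently, Rapinchuk \cite{R2} proved finiteness in all degrees for $m=2$ over $p$-adic fields with $p$ odd, leaving general fields of type (F) for future work. All of these arguments depend on the arithmetic of the base field.

We treat surfaces under a hypothesis that is purely Galois-theoretic. We say that $K$ is {\it of type $\Fb m$} if it satisfies $\Fpm$ uniformly:

\vskip2mm
$\Fb m$ \ \ \ {\it The order of $L^\times/L^{\times m}$ is bounded as $L/K$ ranges over the finite separable extensions.}
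\vskip2mm

\noindent This holds for all fields with procyclic absolute Galois group, such as quasi-finite fields and the fixed field of an arbitrary automorphism of $\overline{\Q}$ or of $\overline{\Q}_p$. It also holds for local and higher local fields whose last residue characteristic is prime to $m$, and it is inherited by fields of Laurent series (see Example \ref{E-Fields}). Our main result is as follows.

\begin{thm}\label{T-Main}
Let $m$ be prime to $\mathrm{char}\,K$, and assume that $K$ is of type $\Fb m$. Then for every smooth geometrically integral surface $X$ over $K$, the groups $H^i_\ur(K(X),\mu_m^{\otimes j})$ are finite for all $i\geq 1$ and all $j$. The group $CH^2(X)/m$ is finite as well.
\end{thm}

\begin{remark}
Since $\C$ is of type $\Fb m$, the examples of Schoen and Totaro show that dimension two is the limit. We have not been able to decide whether the theorem holds under $\Fpm$ alone. For instance, $p$-adic fields with $p\mid m$, and fields whose absolute Galois group is free of finite rank $\geq 2$ (with $m>1$), are of type $\Fpm$ but not of type $\Fb m$.
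\end{remark}

Theorem \ref{T-Main} rests on a statement about zero-cycles. For a $K$-variety $X$ and $n\geq 0$, put
$$
A_0(X,K_n)=\mathrm{coker}\Big(\bigoplus_{y\in X_{(1)}}K^M_{n+1}(K(y))\longrightarrow\bigoplus_{x\in X_{(0)}}K^M_n(K(x))\Big),
$$
so that $A_0(X,K_0)=CH_0(X)$.

\begin{thm}\label{T-Cycles}
Let $\ell\neq\mathrm{char}\,K$ be a prime, and assume that $K$ is of type $\Fb\ell$. Then $A_0(X,K_n)\otimes\Q_\ell/\Z_\ell$ has finite corank for every $K$-variety $X$, of any dimension, and every $n\geq 0$.
\end{thm}

As for curves, there is a consequence for algebraic groups. For $p$-adic fields with $p$ odd, it was obtained in \cite{R2}.

\begin{cor}\label{C-Spin}
Let $X$ be a smooth geometrically integral surface over a field $K$ of characteristic $\neq 2$ and of type $\Fb 2$, and let $n\geq 5$. Up to isomorphism, only finitely many spinor groups $\mathrm{Spin}_n(q)$ over $K(X)$ have good reduction at all points of $X$ of codimension one.
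\end{cor}

Here is the plan. In \S\ref{S-2}, we reduce to fields whose absolute Galois group is a pro-$\ell$ Lie group, and in \S\ref{S-3} we set up Suslin homology. The central case, where this group is $\Z_\ell$, is treated in \S\ref{S-4}. No model or density theorem is available there, and we count instead. One can pass a curve of genus $O(M)$ through $M$ points, and infinitely many classes of points would make a norm quotient of its Jacobian too large. The coverings used in this argument are modelled on those in Wiesend's approach to class field theory (see \cite{KS}). In \S\ref{S-5}, we pass from a residue field to a henselian field with a not necessarily discrete valuation. This combines the rigidity method of Suslin (cf.\ \cite{SV}) and the lifting of cycles used by Bloch and by Kerz, Esnault and Wittenberg (see \cite{KEW}) with Kuhlmann's theory of tame fields \cite{Ku}. The proofs are completed in \S\ref{S-6}.

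\vskip3mm
\noindent{\bf Notations and conventions.} A variety is a reduced separated scheme of finite type over a field. We write $G_K$ for the absolute Galois group of $K$. A prime $\ell$ is fixed in \S\S\ref{S-2}--\ref{S-5}. For an abelian group $B$, we let $B_\tf$ be its quotient by the torsion subgroup, and we put
$$
\varrho(B)=B_\tf/\ell B_\tf .
$$
This is the $\ell$-torsion subgroup of $B\otimes\Q_\ell/\Z_\ell$, so it is finite exactly when the latter group has finite corank.

\section{Fields of type $\Fb m$}\label{S-2}

\begin{example}\label{E-Fields}
(a) If all open subgroups of $G_K$ are generated by $r$ elements, then $L^\times/L^{\times m}=H^1(G_L,\mu_m)$ has order at most $m^r$. So $K$ is of type $\Fb m$.

(b) Let $K$ be henselian with value group $\Gamma$ and residue field $k$. Suppose that $m$ is prime to $\mathrm{char}\,k$, that $k$ is of type $\Fb m$, and that $\Gamma/m$ is finite. Then $K$ is of type $\Fb m$. Indeed, for a finite extension $L$ with residue field $k_L$, Hensel's lemma gives $|L^\times/L^{\times m}|=|\Gamma/m|\cdot|k_L^\times/k_L^{\times m}|$, and the bound in $\Fb m$ applies to inseparable extensions too, by the proof of \cite[Lemma 2.8]{R1}.
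\end{example}

We call a field $K$ {\it $\ell$-special} if it is perfect of characteristic $\neq\ell$ and $G_K$ is a pro-$\ell$ group. Such a field is infinite and contains $\mu_\ell$. It has {\it finite rank} if the open subgroups of $G_K$ have a bounded number of generators. In that case $G_K$ is an $\ell$-adic Lie group and has arbitrarily small open normal uniform subgroups \cite{DDMS}. Both properties pass to relatively algebraically closed subfields, since their absolute Galois groups are quotients of $G_K$.

\begin{lemma}\label{L-Sylow}
Let $K$ be of type $\Fb\ell$. Then $K$ has an algebraic extension $K'$ that is $\ell$-special of finite rank and is a union of finite extensions of degree prime to $\ell$.
\end{lemma}

\begin{proof}
Take the perfect closure of the fixed field of a Sylow pro-$\ell$ subgroup of $G_K$. A finite extension $L$ of $K'$ is a directed union of finite extensions of $K$. Hence the order of $H^1(G_L,\Z/\ell)\simeq L^\times/L^{\times\ell}$ is bounded.
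\end{proof}

By a {\it tame valuation} on an $\ell$-special field $K$ we mean a henselian valuation whose residue field $k$ has characteristic $\neq\ell$. Then $k$ is $\ell$-special and the value group $\Gamma$ is a $\Z_{(\ell)}$-module. All finite extensions of $K$ are tamely ramified and defectless, so $K$ is a tame field in the sense of \cite{Ku}, and there is an exact sequence
\begin{equation}\label{E-Inertia}
1\to\mathrm{Hom}(\Gamma\otimes\Q_\ell/\Z_\ell,\mu_{\ell^\infty})\to G_K\to G_k\to 1 .
\end{equation}

The next statement is essentially known; compare \cite{Q} for the first half of the argument.

\begin{prop}\label{P-Structure}
Let $K$ be $\ell$-special of finite rank.

\noindent{\rm (a)} If $\dim G_K\geq 2$, then $K$ has a tame valuation with $\Gamma/\ell$ finite and $\dim G_k<\dim G_K$.

\noindent{\rm (b)} The extension $K(\mu_{\ell^s})/K$ is cyclic for every $s$.
\end{prop}

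\begin{proof}
(a) Let $G$ be an open normal uniform subgroup of $G_K$ fixing $\sqrt{-1}$, and $\mathfrak g$ its Lie algebra. Let $G_E\subset G$ be a closed subgroup with two generators, of dimension $d$. It is a torsion-free Lie group, so $H^d(G_E,\Z/\ell)\neq 0$ by the theorems of Lazard and Serre. By the Norm Residue Isomorphism Theorem \cite{V}, this group is a quotient of $\bigwedge^d(E^\times/E^{\times\ell})$. Hence $d\leq 2$.

Thus every plane in $\mathfrak g$ is a subalgebra. So for $x\ne0$, the map $\mathrm{ad}\,x$ acts on $\mathfrak g/\Q_\ell x$ by a scalar, namely $\lambda(x)=\mathrm{tr}(\mathrm{ad}\,x)/(\dim\mathfrak g-1)$, and $[x,y]=\lambda(x)y-\lambda(y)x$. The kernel of $\lambda$ is a nonzero characteristic abelian ideal, and it yields a nontrivial closed abelian normal subgroup of $G_K$.

Now we use a theorem of Engler, Koenigsmann and Nogueira (see \cite{Ko} and \cite[Theorem 5.4.3]{EP}): if a pro-$\ell$ absolute Galois group has such a subgroup, and is neither procyclic nor $\Z_2\rtimes\Z/2$, then the field has a henselian valuation with residue characteristic $\neq\ell$ and $\Gamma\neq\ell\Gamma$. The group $\Gamma/\ell$ is a quotient of $K^\times/K^{\times\ell}$, and (\ref{E-Inertia}) gives the inequality.

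(b) Only $\ell=2$ needs proof. By (a) and induction we may assume that $\dim G_K\leq 1$, since $K(\mu_{2^s})/K$ and $k(\mu_{2^s})/k$ have the same Galois group. If the image of the cyclotomic character is not procyclic, it is isomorphic to $\Z/2\times\Z_2$, and the kernel is finite. By Artin--Schreier theory, this kernel has order at most $2$, and an involution in $G_K$ generates its own centralizer. But for either order the infinite group $G_K$ has a central involution, a contradiction.
\end{proof}

\section{Suslin homology}\label{S-3}

Let $U$ be a variety over a perfect field $F$. We define $h_0(U)$ as the group of zero-cycles on $U$ modulo the cycles $\phi_*\mathrm{div}(f)$. Here $\phi\colon C\to U$ is a morphism from a smooth connected curve with smooth completion $\bar C$, and $f\in F(C)^\times$ takes the value $1$ at every point of $\bar C\setminus C$. This is Suslin homology in degree zero \cite[Theorem 5.1]{Schmidt}. It is covariant in $U$ and contravariant for finite \'etale maps. It admits extension of scalars, and norm maps $N_{E/F}$ for finite extensions. We write $h_0(U)^0$ for the subgroup of degree zero.

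Let $C$ be a smooth affine geometrically connected curve of genus $g$ with reduced boundary $\partial$, and put $b(C)=2g+\deg\partial-1$. Then $h_0(C)=\mathrm{Pic}(\bar C,\partial)$ by \cite[Theorem 3.1]{SV}. This has three standard consequences.

\begin{itemize}
\item[(C1)] If $C(F)\neq\emptyset$, then $h_0(C)^0=J_C(F)$, compatibly with norms. The generalized Jacobian $J_C$ is a semi-abelian variety whose Tate module has rank $b(C)$.
\item[(C2)] Every class of degree $\geq b(C)$ is represented by an effective cycle, by Riemann--Roch.
\item[(C3)] For $N$ invertible in $F$, the cycle map $h_0(C)/N\to H^2_c(C,\mu_N)$ is injective, by the Kummer sequence.
\end{itemize}

We say that an $\ell$-special field $K$ has {\it property} (Z) if $\varrho(h_0(U))$ is finite for every $K$-variety $U$. The next two sections prove the following.

\begin{thm}\label{T-Z}
Every $\ell$-special field of finite rank has property {\rm (Z)}.
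\end{thm}

For a given $U$, we are free to replace $K$ by a finite extension, because the norm is surjective on $h_0\otimes\Q_\ell/\Z_\ell$. Also, $h_0(U)$ is generated by the images of the groups $h_0(U_a)$ for any stratification of $U$ into subvarieties $U_a$. So we may assume that $U$ is smooth, affine and geometrically connected, with a rational point. In particular, algebraically closed fields have property (Z), since $h_0(U)^0$ is then divisible by (C1).

We will use ultraproducts to handle all finite extensions at once. Fix a nonprincipal ultrafilter $\omega$ on the positive integers, and write $B^\omega$ for the ultrapower of a group $B$. Let $L_i$ be finite extensions of an $\ell$-special field $K$, and $L$ their ultraproduct. The extensions of $L$ of degree $a$ are the ultraproducts of extensions of the $L_i$ of degree $a$. Hence $L$ is $\ell$-special. Moreover, a zero-cycle on $U_L$ is the same as a sequence, taken modulo $\omega$, of zero-cycles $z_i=\sum n_x x$ on $U_{L_i}$ with $\sum|n_x|\deg x$ bounded. A relation $\phi_*\mathrm{div}(f)$ over $L$ spreads out over a finitely generated $K$-algebra, so it gives a relation over $L_i$ for almost all $i$. We obtain a homomorphism
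\begin{equation}\label{E-Nu}
\nu_L\colon h_0(U_L)\to h_0(U)^\omega,\qquad (z_i)\mapsto(N_{L_i/K}z_i).
\end{equation}

\section{Fields with Galois group $\Z_\ell$}\label{S-4}

In this section, $K$ is $\ell$-special and $G_K\simeq\Z_\ell$. Let $\sigma$ be a generator, and $K_e$ the extension of degree $\ell^e$.

\subsection{Three lemmas}

\begin{lemma}\label{L-Norm}
Let $J$ be a semi-abelian variety over $K$ whose Tate module has rank $b$, and let $Q=J(K)/N_{K_e/K}J(K_e)$. Then $\ell^nQ$ has length at most $b/\ell^n$ for every $n\geq 0$.
\end{lemma}

\begin{proof}
Put $s_e=\sum_{0\leq i<\ell^e}\sigma^i$. If $x\in J(K)$ equals $s_ey$ with $y\in J(\overline K)$, then $(\sigma^{\ell^e}-1)y=(\sigma-1)x=0$, so $x$ is a norm. Thus $Q$ embeds in $J(\overline K)/s_eJ(\overline K)$. Let $D$ be the image of $J[\ell^\infty]$ in this quotient. If $x\in J(K)$ and $\ell^ey=x$, then $x-s_ey\in J[\ell^\infty]$. So $Q$ embeds in $D^\sigma$.

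The Pontryagin dual $\Lambda$ of $D$ is a free $\Z_\ell$-module of rank at most $b$ killed by $s_e$, and the dual of $Q$ is a quotient of the coinvariants $\Lambda_\sigma$. Let $\Lambda'\subset\Lambda$ be the kernel of $s_n$. Since $\ell^n$ kills $\Lambda'_\sigma$, the group $\ell^n\Lambda_\sigma$ is a quotient of $(\Lambda/\Lambda')_\sigma$. The characteristic polynomial of $\sigma$ on the lattice $\Lambda/\Lambda'$ is a product of cyclotomic polynomials $\Phi_{\ell^j}$ with $j>n$. Each factor has degree at least $\ell^n$ and takes the value $\ell$ at $1$. So the length of $(\Lambda/\Lambda')_\sigma$ is the number of factors, which is at most $b/\ell^n$.
\end{proof}

\begin{lemma}\label{L-Cover}
Let $U$ be a smooth geometrically connected $K$-variety and $N$ a power of $\ell$. There are a dense open $U'\subset U$ and a finite \'etale Galois covering $Y\to U'$ with the following property. Let $C$ be a smooth affine geometrically connected curve with a rational point, and $C\to U'$ a morphism that lifts to $Y$ over $\overline K$. Then $J_C(K)\to h_0(U)/N$ vanishes on $N_{K_e/K}J_C(K_e)$ for some $e$.
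\end{lemma}

\begin{proof}
We first construct, by induction on $\dim U$, a geometrically connected variety $Y_0$ over some $K_a$ and an \'etale map $f\colon Y_0\to U_{K_a}$ such that
\begin{equation}\label{E-Kill}
f_*\,h_0(Y_{0,K_e})^0\subset N\cdot h_0(U_{K_e})\quad\text{for all } e\geq a.
\end{equation}
For this we may shrink $U$ and make finite extensions of $K$. The case of dimension zero is clear. Otherwise we may assume that there is an elementary fibration $U\to S$ in the sense of Artin \cite[Exp.~XI, \S3]{SGA4}. Choose a geometrically connected $S'$, \'etale over $S$, with an $S$-morphism $s\colon S'\to U$. Map $U\times_SS'$ to its relative generalized Jacobian by $u\mapsto[u]-[s]$, and let $Y_1$ be the pullback of multiplication by $N$. Let $S''\to S'$ be given by the induction hypothesis, and let $Y_0$ be a geometric component of $Y_1\times_{S'}S''$.

If $y\in Y_0(E)$ lies over $t\in S'(E)$, then $[f(y)]-[s(t)]$ is divisible by $N$ in $h_0(U_E)$, by (C1) applied to the fiber. Taking norms, we see that modulo $N$ the map $f_*$ agrees with the map induced by $Y_0\to S''\to S'\to U$. This proves (\ref{E-Kill}).

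We now return to the original field $K$. Let $Y$ be a Galois covering of a dense open subset of $U$ that maps to $Y_0$ over $U$; it need not be geometrically connected. If $C\to U'$ lifts to $Y$ over $\overline K$, we get a $U$-morphism $C_{K_e}\to Y_0$ for some $e\geq a$. After composing with an automorphism of $K_e/K$, it is a morphism over $K_a$. By (\ref{E-Kill}), the group $J_C(K_e)$ maps into $N\cdot h_0(U_{K_e})$, and it remains to take the norm.
\end{proof}

\begin{lemma}\label{L-Curve}
Let $X\subset\mathbb P^q_K$ be a normal geometrically integral projective variety of dimension $d\geq1$ and degree $h$, and $W\subset X$ a smooth affine dense open subset. There is a constant $c_0$ with the following property. Any finite subset of $W(K_e)$ that imposes independent conditions on forms of degree $\delta\geq 1$ lies on a smooth affine geometrically connected curve $C\subset W_{K_e}$ with
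$$
b(C)\leq(d-1)h\delta^d+c_0\delta^{d-1}.
$$
\end{lemma}

\begin{proof}
If $d=1$, take $C=W_{K_e}$. In general, the ideal sheaf of the points is $(\delta+1)$-regular, hence generated by forms of degree $\delta+1$. So the forms of degree $\delta+2$ through the points embed the blow-up of $X_{K_e}$ at these points. By Bertini's theorem, $d-1$ general such forms cut out a smooth geometrically connected curve $\bar C$ through the points, which avoids the singular locus of $X$. By adjunction,
$$
2g(\bar C)-2=(d-1)h(\delta+2)^d+(\deg K_X)(\delta+2)^{d-1}.
$$
The curve $\bar C$ meets $X\setminus W$ in $O(\delta^{d-1})$ geometric points. Take $C=\bar C\cap W_{K_e}$.
\end{proof}

\subsection{Counting classes of points}

\begin{prop}\label{P-Points}
For every $K$-variety $U$ and every $c\geq1$, the set $U(K)$ has finite image in $h_0(U)_\tf/\ell^c$.
\end{prop}

\begin{proof}
We use induction on $\dim U$. After stratifying, we may assume that $U$ is smooth and connected and has a rational point, so that it is geometrically connected. Put $B=h_0(U)_\tf$. Choose $n$ with $\ell^n>(\dim U+1)!$, and let $Y\to U'$ be given by Lemma \ref{L-Cover} for $N=\ell^{n+c}$. The points outside $U'$ are covered by induction. Every point of $U'(K)$ lifts to one of the finitely many twists of $Y$ by homomorphisms $G_K\to\mathrm{Gal}(Y/U')$. So it suffices to show that $V(K)$ has finite image in $B/\ell^c$ for each twist $V$.

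Suppose not, and let $Z\subset V$ be a minimal closed subvariety such that $Z(K)$ has infinite image. Then $Z$ is irreducible and $Z(K)$ is dense, so $Z$ is geometrically integral, of dimension $d$ with $1\leq d\leq\dim U$. By minimality, the rational points of any dense open subset of $Z$ still have infinite image. Let $W\subset Z$ be a smooth affine dense open subset, and $X$ a normal projective compactification of $W$, of degree $h$.

For $\delta\geq 1$, let $M+1$ be the dimension of the space of forms of degree $\delta$ restricted to $X$. Thus $M\sim h\delta^d/d!$ as $\delta\to\infty$. We choose $x_0,\dots,x_M\in W(K)$ successively. Given $x_0,\dots,x_{i-1}$ with $i\leq M$, some form of degree $\delta$ vanishes at these points but not on $X$. Choose $x_i$ outside its zero locus, and such that its class in $B/\ell^c$ lies outside the finite subgroup generated by the earlier classes. The points obtained impose independent conditions, so they lie on a curve $C$ as in Lemma \ref{L-Curve}. The image of $J_C(K)$ in $B/\ell^c$ contains the classes $[x_i]-[x_0]$, and therefore has length at least $M$.

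On the other hand, $V$ and $Y$ are isomorphic over $U'_{\overline K}$. By Lemma \ref{L-Cover}, the image of $J_C(K)$ in $B/\ell^{n+c}$ is a quotient of $Q=J_C(K)/N_{K_e/K}J_C(K_e)$ for some $e$. As $B$ is torsion-free, multiplication by $\ell^n$ embeds $B/\ell^c$ in $B/\ell^{n+c}$. Hence the image of $J_C(K)$ in $B/\ell^c$ is a quotient of $\ell^nQ$, and Lemma \ref{L-Norm} gives
$$
\ell^nM\leq b(C)\leq(d-1)h\delta^d+c_0\delta^{d-1}.
$$
Letting $\delta\to\infty$, we obtain $\ell^n\leq(d-1)\,d!$, contrary to the choice of $n$.
\end{proof}

We now pass from rational points to closed points of arbitrary degree.

\begin{prop}\label{P-Procyclic}
The field $K$ has property {\rm (Z)}.
\end{prop}

\begin{proof}
Let $U$ be smooth, affine and geometrically connected of positive dimension, with a point $x_0\in U(K)$. Put $B=h_0(U)_\tf$. By Lemma \ref{L-Curve} with $\delta=1$, there is an integer $b$ such that, for every $a$, any two points of $U(K_a)$ lie on a curve $C$ over $K_a$ with $b(C)\leq b$. Fix $c$ with $\ell^c>b$. Let $S_e\subset B/\ell^{c+1}$ be the set of classes $N_{K_e/K}(E-b[x_0])$, where $E$ is an effective cycle of degree $b$ on $U_{K_e}$.

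We claim that $|S_e|$ is bounded on an infinite set of integers $e$. The ultraproduct $L$ of the $K_e$ has exactly one extension of each degree $\ell^a$, so $G_L\simeq\Z_\ell$. Apply Proposition \ref{P-Points} over the finitely many extensions of $L$ of degree at most $b$, and take norms. We find that the effective cycles of degree $b$ on $U_L$ have finitely many classes in $h_0(U_L)_\tf/\ell^{c+1}$. Since $B^\omega$ is torsion-free, (\ref{E-Nu}) shows that the ultraproduct of the sets $S_e$ is finite. If it has $R$ elements, then $|S_e|=R$ for $\omega$-almost all $e$, which proves the claim.

Let $x$ be a closed point of $U$ with residue field $K_a$, and put $\xi_x=[x]-\ell^a[x_0]\in B$. View $x$ as a point of $U(K_a)$, and join it to $x_0$ by a curve $C$ with $b(C)\leq b$. By Lemma \ref{L-Norm} over $K_a$, the element $\ell^c([x]-[x_0])$ of $J_C(K_a)$ is a norm from $J_C(K_e)$ for every $e\geq a$. By (C2), every element of $J_C(K_e)$ has the form $E-b[x_0]$. Hence $\ell^c\xi_x$ lies in $S_e$ for all $e\geq a$.

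It follows that the elements $\ell^c\xi_x$ take at most $R$ values in $B/\ell^{c+1}$. So the $\xi_x$ take at most $R$ values in $B/\ell$. Together with $[x_0]$, they generate this group.
\end{proof}

\section{Henselian fields}\label{S-5}

\subsection{Lifting zero-cycles}
Let $K$ be an $\ell$-special field with a tame valuation, with valuation ring $\cO$ and residue field $k$. An {\it unramified point} of an $\cO$-scheme $\cY$ is a morphism $y\colon\mathrm{Spec}\,\cO'\to\cY$, where $\cO'$ is local and finite \'etale over $\cO$. By push-forward, it defines zero-cycles $[y_k]$ and $[y_K]$ on the two fibers. The following lemma adapts the lifting construction of \cite{KEW} to our setting.

\begin{lemma}\label{L-Lift}
Let $\cY$ be a smooth affine $\cO$-scheme. There is a homomorphism $\varrho(h_0(\cY_k))\to\varrho(h_0(\cY_K))$ sending $[y_k]$ to $[y_K]$ for every unramified point $y$.
\end{lemma}

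\begin{proof}
It suffices to construct such a map on $h_0/N$ for each power $N$ of $\ell$, since these maps then give one on $h_0\otimes\Q_\ell/\Z_\ell$.

First let $\cC$ be a smooth affine curve over $\cO$, and $z$ a linear combination of unramified points with $z_k=0$ in $h_0(\cC_k)$. Choose a compactification $\iota\colon\cC\to\bar\cC$ over $\cO$. Since the support of $z$ is finite over $\cO$, it has a class in $H^2(\bar\cC,\iota_!\mu_N)$, which restricts to the cycle classes on both fibers. By proper base change \cite[Exp.~XII, \S5]{SGA4}, this group is $H^2_c(\cC_k,\mu_N)$, so the class is zero. By (C3), $z_K=0$ in $h_0(\cC_K)/N$.

Next, let $y,y'\in\cY(\cO')$ have the same reduction. Choose \'etale coordinates near them and change one coordinate at a time, using Hensel's lemma. Any two consecutive points lie on a smooth relative curve, so $[y_K]=[y'_K]$ modulo $N$. Lifting closed points therefore defines a map from zero-cycles on $\cY_k$ to $h_0(\cY_K)/N$, and it sends $[y_k]$ to $[y_K]$ for all unramified $y$.

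Finally, consider a relation $\phi_*\mathrm{div}(f)$ with $\phi\colon C\to\cY_k$. We may assume that $C$ is affine, as otherwise $\phi$ is constant. Lift $C$ to a smooth affine curve $\cC$ over $\cO$. After replacing $\cC$ by an \'etale neighborhood of $C$, the map $\phi$ lifts as well \cite[Tags 07M8, 07M7]{Stacks}. Lift the points of $\mathrm{div}(f)$ to $\cC$ and apply the first step.
\end{proof}

\subsection{Rigidity}
Let $L$ be an $\ell$-special field with a tame valuation. We write $\Gamma_F$ for the value group of a subfield $F$. We call $F$ {\it full} if it is algebraically closed in $L$, has the same residue field, and $\Gamma_F\to\Gamma_L/\ell$ is surjective.

A full subfield is $\ell$-special and henselian, and $G_L\to G_F$ is an isomorphism by (\ref{E-Inertia}). Moreover, $\Gamma_L/\Gamma_F$ is torsion-free. Indeed, if the value of $a\in F^\times$ lies in $\ell\Gamma_L$, then by Hensel's lemma some multiple of $a$ by a unit of $F$ is an $\ell$-th power in $L$, hence in $F$. In particular, $\Gamma_F/\ell=\Gamma_L/\ell$.

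\begin{lemma}\label{L-Rigid}
Let $F\subset F'$ be full subfields with $\mathrm{tr.deg}(F'/F)=1$ and $\Gamma_F\neq0$. Assume that

\vskip1mm
\noindent $(*)$ \ every interval $(a,b)$ with $a,b\in\Gamma_F\otimes\Q$ that meets $\Gamma_{F'}\setminus\Gamma_F$ also meets $\Gamma_F$.
\vskip1mm

\noindent Then $h_0(U)/\ell\to h_0(U_{F'})/\ell$ is surjective for every $F$-variety $U$.
\end{lemma}

\begin{proof}
The group $\Gamma_{F'}/\Gamma_F$ is torsion-free of rank at most one. So a finite subset of $\Gamma_{F'}$ lies in $\Gamma_F$ or in some $\Gamma_F\oplus\Z\delta$. A quantifier-free condition on $\delta$ over $\Gamma_F$ remains true on an open interval around $\delta$ with endpoints in $(\Gamma_F\otimes\Q)\cup\{\pm\infty\}$. By $(*)$, the ordered group $\Gamma_F$ is therefore existentially closed in $\Gamma_{F'}$. By \cite[Theorem 1.4]{Ku}, a tame field is existentially closed in a tame extension as soon as this holds for the value groups and the residue fields. So $F$ is existentially closed in $F'$.

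The finite extensions of $F'$ are the fields $E\otimes_FF'$ with $E/F$ finite, and $E$ is existentially closed in $E\otimes_FF'$. By taking norms, it is thus enough to show that every $x\in U(F')$ is congruent modulo $\ell$ to a point of $U(F)$, using only existential closedness and $G_{F'}=G_F$.

If $x\notin U(F)$, then $x$ lies on a smooth affine geometrically connected $F$-curve $C\subset U$, and $C(F)\neq\emptyset$. Let $\tilde C\to C$ be the pullback of multiplication by $\ell$ on $J_C$. As $H^1(F',J_C[\ell])=H^1(F,J_C[\ell])$, the point $x$ lifts to a twist of $\tilde C$ defined over $F$. This twist then has an $F$-point. If $x_1\in C(F)$ is its image, then $[x]-[x_1]\in\ell J_C(F')$.
\end{proof}

We will verify $(*)$ by means of the following observation.

\begin{lemma}\label{L-Dense}
Let $H$ be an ordered $\Z_{(\ell)}$-module and $a<b$ in $H\otimes\Q$. Let $H'$ be the subgroup of elements of $H$ bounded in absolute value by a multiple of $b-a$. If $H'\to H/\ell$ is surjective, then $(a,b)$ meets $H$.
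\end{lemma}

\begin{proof}
Write $(a+b)/2=\ell^{-s}\gamma$ with $\gamma\in H$, and choose $\eta\in H'$ with $\gamma-\eta\in\ell^sH$. For a large integer $u\equiv1\pmod{\ell^{s+1}}$, the element $\ell^{-s}(\gamma-\eta/u)$ lies in $H\cap(a,b)$.
\end{proof}

\subsection{Passage from the residue field}

\begin{prop}\label{P-Ascent}
Let $K$ be a countable $\ell$-special field with a tame valuation, with value group $\Gamma$ and residue field $k$. If $\Gamma/\ell$ is finite and $k$ has property {\rm (Z)}, then so does $K$.
\end{prop}

\begin{proof}
For each subspace of $\Gamma/\ell$ that is the image of a convex subgroup, take the largest convex subgroup with that image. Together with $0$, these subgroups form a finite chain. Decomposing the valuation along this chain, we may assume that $\Gamma\neq0$ and that every nonzero convex subgroup of $\Gamma$ surjects onto $\Gamma/\ell$. By Lemma \ref{L-Dense}, $\Gamma$ is then dense in $\Gamma\otimes\Q$. Put $r=\dim\Gamma/\ell$.

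Let $U$ be a $K$-variety and $(x_i)$ a sequence of closed points. It suffices to show that the class of $x_i$ in $\varrho(h_0(U))$ is constant for $\omega$-almost all $i$, for then the closed points have only finitely many classes. Since $K(x_i)/K$ is tamely ramified, there is a tower
$$
K\subset L_{0,i}\subset L_{1,i}\subset\dots\subset L_{r,i}=K(x_i)
$$
in which $L_{0,i}/K$ is unramified and each later step is totally ramified with cyclic quotient of value groups. Let $L_j$ be the ultraproduct of the $L_{j,i}$, and let $\nu_j\colon h_0(U_{L_j})/\ell\to\varrho(h_0(U))^\omega$ be induced by (\ref{E-Nu}). Our sequence lies in the image of $\nu_r$, so the following two steps complete the proof.

\vskip2mm
\noindent{\it Step 1. The image of $\nu_j$ is contained in that of $\nu_{j-1}$.}
Choose $t_i\in L_{j,i}$ whose value generates the cyclic quotient, and put $t=(t_i)\in L_j$. The algebraic closure $F$ of $L_{j-1}(t)$ in $L_j$ is full. Its value group contains $\Gamma^\omega$, which is dense in $(\Gamma\otimes\Q)^\omega$. So $(*)$ holds for any pair of full subfields containing $F$. Every cycle over $L_j$ is defined over a full subfield of finite transcendence degree over $F$. Hence Lemma \ref{L-Rigid} shows that $h_0(U_F)/\ell\to h_0(U_{L_j})/\ell$ is surjective.

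A closed point of $U_F$ lies over a closed point of $U_{L_{j-1}}$, or over the generic point of a smooth affine connected curve in $U_{L_{j-1}}$. Call this point or curve $C$. It corresponds to subvarieties $C_i\subset U_{L_{j-1,i}}$, and the norms from $L_{j,i}$ to $L_{j-1,i}$ of our cycle are supported on the $C_i$. Every class in $h_0(C_i)/\ell$ is represented by an effective cycle of degree bounded independently of $i$. For points this is clear. For curves, the genus, the boundary, the field of constants and some closed point all have bounded degree. We can therefore adjust the degree by $\ell$ times a multiple of that point and apply (C2). These bounded representatives define a cycle over $L_{j-1}$, as required.

\vskip2mm
\noindent{\it Step 2. The image of $\nu_0$ consists of constant sequences.}
Write $L=L_0$, so that $\Gamma_L=\Gamma^\omega$. Lift a transcendence basis of the residue field of $L$ over $k$ to a family $w$ in $L$, and let $F_0$ be the algebraic closure of $K(w)$ in $L$. Its value group is $(\Gamma\otimes\Q)\cap\Gamma^\omega=\Gamma$. Its residue field is perfect, and so equals that of $L$ by Hensel's lemma. Thus $F_0$ is full.

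We claim that $h_0(U_{F_0})/\ell\to h_0(U_L)/\ell$ is surjective. A given cycle is defined over the algebraic closure in $L$ of a purely transcendental extension $F_0(u_1,\dots,u_s)$. The value group $\Delta$ of this field is countable. In $\Gamma^\omega$, every countable set of positive elements has a positive lower bound, and every interval $(0,\varepsilon)$ meets all classes modulo $\ell$. So there are $t_1,\dots,t_r\in L$ whose values $\gamma_j$ generate $\Gamma_L/\ell$ and satisfy
$$
0<\gamma_1\ll\dots\ll\gamma_r\ll\gamma\quad\text{for all positive }\gamma\in\Delta,
$$
where $\alpha\ll\beta$ means that $n\alpha<\beta$ for all $n$. Adjoin $t_1,\dots,t_r,u_1,\dots,u_s$ to $F_0$ in this order, taking algebraic closures in $L$. All the value groups lie in $(\Delta\otimes\Q)\oplus\bigoplus_j\Q\gamma_j$. We check $(*)$ for a step $F\subset F'$ of this tower. Let $a<\delta<b$ with $a,b\in\Gamma_F\otimes\Q$ and $\delta\in\Gamma_{F'}\setminus\Gamma_F$. Then $\delta-a$ is positive and does not lie in $\Gamma_F\otimes\Q$.

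If the step adjoins $t_j$, then $\Gamma_F\otimes\Q=(\Gamma\otimes\Q)\oplus\bigoplus_{i<j}\Q\gamma_i$. The element $\delta-a$ exceeds all of $\bigoplus_{i<j}\Q\gamma_i$, and hence so does $b-a$. Therefore a multiple of $b-a$ exceeds a positive element of $\Gamma$, and the convex subgroup of $\Gamma$ generated by that element surjects onto $\Gamma/\ell=\Gamma_F/\ell$. If the step adjoins $u_j$, then $\delta-a\notin\bigoplus_i\Q\gamma_i$. So $b-a$ exceeds all the $\gamma_i$, which generate $\Gamma_F/\ell$. In both cases Lemma \ref{L-Dense} gives $(*)$, and the claim follows from Lemma \ref{L-Rigid}.

It remains to consider a closed point of $U_{F_0}$. It is defined over a subfield $E\subset F_0$ that is finite over the field generated by $K$ and finitely many members of $w$. The valued function field $E/K$ has value group $\Gamma$, and its residue extension is separable of the same transcendence degree as $E/K$. Since $K$ is defectless, \cite[Theorem 3.4]{KK} shows that $E$ is unramified over a rational function field with the Gauss valuation. So the valuation ring $\cO_E$ is a local ring of a smooth affine $\cO$-scheme $\cY$, and $E=\cO_E\otimes_\cO K$.

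After shrinking $\cY$, our closed point spreads out to a finite \'etale covering $Z\to\cY_K$ with a morphism $Z\to U$. These induce a homomorphism $\theta\colon h_0(\cY_K)\to h_0(U)$. The inclusion $\cO_E\subset\cO_L$ gives a sequence of unramified points $y_i\in\cY(\cO_{L_{0,i}})$, and $\nu_0$ sends our cycle to $(\theta[y_{i,K}])$. By Lemma \ref{L-Lift} and property (Z) for $k$, this sequence takes finitely many values in $\varrho(h_0(U))$. It is therefore constant for $\omega$-almost all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Z}]
If $\varrho(h_0(U))$ were infinite, then $U$ and a sequence of cycles with distinct classes would be defined over a countable relatively algebraically closed subfield. So we may assume that $K$ is countable, and we use induction on $\dim G_K$. If $\dim G_K\leq1$, then after a finite extension $G_K$ is trivial or isomorphic to $\Z_\ell$. These cases were treated in \S\ref{S-3} and Proposition \ref{P-Procyclic}. Otherwise, apply Propositions \ref{P-Structure}(a) and \ref{P-Ascent}.
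\end{proof}

\section{Proofs of Theorems \ref{T-Main} and \ref{T-Cycles}}\label{S-6}

\begin{proof}[Proof of Theorem \ref{T-Cycles}]
By a norm argument, extension of scalars to the field of Lemma \ref{L-Sylow} is injective on $A_0(X,K_n)\otimes\Q_\ell/\Z_\ell$. So we may assume that $K$ is $\ell$-special of finite rank. Send a closed point $z=(x,a_1,\dots,a_n)$ of $X\times\mathbb G_m^n$ to $N_{K(z)/K(x)}\{a_1,\dots,a_n\}$. We claim that this induces a surjection
$$
h_0(X\times\mathbb G_m^n)\to A_0(X,K_n).
$$
Surjectivity is clear. Consider a relation given by $(\phi,a_1,\dots,a_n)\colon C\to X\times\mathbb G_m^n$ and $f$. The symbol $\{f,a_1,\dots,a_n\}$ has trivial residues on $\bar C\setminus C$, where $f=1$, and its residues on $C$ give the image of the relation. If $\phi$ is constant, this image vanishes by Weil reciprocity. Otherwise it is the boundary of the norm of the symbol to the image curve in $X$. This proves the claim, and Theorem \ref{T-Z} concludes the argument.
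\end{proof}

For surfaces, the torsion is controlled by $\Fpm$ alone.

\begin{prop}\label{P-Surface}
Let $X$ be a smooth geometrically integral surface over a field of type $\mathrm{(F}_\ell'\mathrm{)}$. If $\varrho(A_0(X,K_n))$ is finite, then $A_0(X,K_n)/\ell^s$ is finite for all $s$.
\end{prop}

\begin{proof}
The coniveau spectral sequence identifies $B=A_0(X,K_n)$ with the motivic cohomology group $H^{n+4}(X,\Z(n+2))$. So the $\ell$-torsion of $B$ is a quotient of $H^{n+3}(X,\Z/\ell(n+2))$. By the Beilinson--Lichtenbaum theorem \cite{V}, the latter group embeds in $\he^{n+3}(X,\mu_\ell^{\otimes(n+2)})$, which is finite by \cite[Corollary 3.2]{R1}. (For $n=0$ this argument goes back to \cite{CTSS}.) Hence the torsion subgroup of $B$ is finite modulo $\ell$. As $B_\tf/\ell$ is finite too, so is $B/\ell$, and then so is $B/\ell^s$.
\end{proof}

The last ingredient allows us to treat all twists.

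\begin{lemma}\label{L-Twist}
Let $K$ be $\ell$-special of finite rank, and let $M=\mu_{\ell^s}^{\otimes t}$. Let $(L,c)$ range over the pairs with $K\subset L\subset K(\mu_{\ell^s})$ and $c\in M^{G_L}$. For every finite extension $F/K$ and every $n\geq 0$, the map
$$
\bigoplus_{(L,c)}K_n^M(F\otimes_KL)\to H^n(F,M\otimes\mu_{\ell^s}^{\otimes n}),\qquad \xi\mapsto\mathrm{cor}(c\cup\xi),
$$
is surjective.
\end{lemma}

\begin{proof}
The group $G=\mathrm{Gal}(K(\mu_{\ell^s})/K)$ is cyclic by Proposition \ref{P-Structure}(b). The elements $c$ define an exact sequence $0\to Q\to P\to M\to0$ with $P=\bigoplus_{(L,c)}\Z[G_K/G_L]$. It remains exact on invariants under every subgroup $H\subset G$, so $H^1(H,Q)=0$. Since $G$ is cyclic, the theorem of Endo and Miyata (see \cite[Proposition 2]{CTS}) shows that $Q$ is a direct summand of a permutation lattice.

Tensor the sequence with the \'etale motivic complex $\Z_{(\ell)}(n)$. By \cite{V}, we have $\he^n(E,\Z_{(\ell)}(n))=K_n^M(E)\otimes\Z_{(\ell)}$ and $\he^{n+1}(E,\Z_{(\ell)}(n))=0$ for all fields $E\supset K$. Thus $\he^{n+1}(F,Q\otimes\Z_{(\ell)}(n))=0$, and the long exact sequence gives the result.
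\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Main}]
We may assume that $m=\ell^s$. Theorem \ref{T-Cycles} and Proposition \ref{P-Surface} show that $A_0(X_L,K_n)/m$ is finite for all $n$ and all finite separable $L/K$. In particular, $CH^2(X)/m$ is finite.

For unramified cohomology, restriction to the field of Lemma \ref{L-Sylow} is injective, so we may assume that $K$ is $\ell$-special of finite rank. Since $\dim X=2$, the Bloch--Ogus spectral sequence \cite{BO} gives an exact sequence
$$
\he^i(X,\mu_m^{\otimes j})\to H^i_\ur(K(X),\mu_m^{\otimes j})\to H^2(X,\mathcal H^{i-1}(\mu_m^{\otimes j})).
$$
The first term is finite by \cite[Corollary 3.2]{R1}. The last term vanishes for $i\leq2$. For $i=n+3$ with $n\geq0$, it is the cokernel of the residue map
$$
\bigoplus_{y\in X_{(1)}}H^{n+1}(K(y),\mu_m^{\otimes(j-1)})\to\bigoplus_{x\in X_{(0)}}H^n(K(x),\mu_m^{\otimes(j-2)}).
$$
Apply Lemma \ref{L-Twist} with $t=j-2-n$. Residues commute with corestriction and with cup product by $c$, so this cokernel is a quotient of the finite group $\bigoplus_{(L,c)}A_0(X_L,K_n)/m$.
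\end{proof}

\begin{proof}[Proof of Corollary \ref{C-Spin}]
By \cite[Theorem 2.1]{CRR}, the assertion holds as soon as $\mathrm{Pic}(X)/2$ and the groups $H^i_\ur(K(X),\mu_2)$, $i\geq 1$, are finite. The first group embeds in the finite group $\he^2(X,\mu_2)$, and the others are finite by Theorem \ref{T-Main}.
\end{proof}

\end{document}
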